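# Transverse Momentum Distributions in Radiative $B$ Decays at N³LL

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The beauty quark is heavy enough for its decays to be described by perturbative QCD, but not so heavy that the first terms of the series can be trusted. The coupling at its mass is about twice the one at the $Z^0$ peak. Wherever soft and collinear emissions produce large logarithms, several orders of resummation are therefore needed before a disagreement with data can be blamed on non perturbative physics.

In $b\to s\gamma$ this program is far advanced for the photon spectrum. The transverse momentum of the hadrons with respect to the photon has received much less attention. It was resummed at next-to-leading logarithmic (NLL) accuracy in Sghedoni's thesis and in his work with Aglietti and Trentadue [1], and to our knowledge that accuracy has not been improved.

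Here we raise it by two logarithmic orders, to N³LL. We resum all the terms $\alpha_S^nL^m$ of the exponent with $m\ge n-2$, where [1] has $m\ge n$. The result, eqs. (26)–(28), extends to an identified hadron and to a cut on the photon energy. It rests on a factorization formula with a transverse momentum dependent shape function, whose two-loop constant we compute analytically in eq. (24).

The paper is organized as follows. Section 2 discusses earlier work and the kinematics. Section 3 derives the factorization formula, and Section 4 contains the two-loop calculation. The logarithms are resummed in Section 5. Section 6 gives the complete $O(\alpha_S)$ distribution, and Section 7 our conclusions. The integrals are collected in the Appendix.

## 2. Preliminary Observations

### 2.1 Motivations

Two obstacles prevent a direct extension of [1].

The first is the observable. The transverse momentum of the strange quark is collinear safe at $O(\alpha_S)$, but not at $O(\alpha_S^2)$, as we show in Section 5.3. We cure this with the rescaling and the weight used for energy correlators [2].

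The second is the soft radiation. It was argued in [1] that no shape function can be introduced, because Fermi motion and hadronization act at the same scale. Zhao [3] has recently factorized the photon-tagged energy flow at transverse momenta of order $\sqrt{m_b\Lambda_{QCD}}$, with a one-loop jet function. In that region soft recoil is a power correction. The region where it is a leading effect, which is ours, is left open there.

The closest soft functions in the literature describe an *outgoing* heavy quark. They appear in heavy quark fragmentation [4] and are known at two loops [5]. They cannot be used unchanged in a decay: we find that reversing the heavy line shifts the two-loop constant.

### 2.2 Kinematics

We keep the operator $\hat{\mathcal O}_7$ and $n_f$ massless flavours. Rates are divided by the Born width $\Gamma_0$ of [1], with $C_7$ and the $\overline{MS}$ mass taken at the scale $m_b$.

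In the rest frame $v=(1,\vec0)$, let $n=(1,0,0,1)$ and $\bar n=2v-n$, and let the photon momentum be $E_\gamma\bar n$. For each final hadron or parton we define
$$z_h=\frac{\bar n\cdot p_h}{m_b},\qquad \vec q_{t,h}=\frac{\vec p_{t,h}}{z_h}.$$
For a free $b$ quark $\sum_hz_h=1$. The cumulative distribution is
$$D(x)=\frac1{\Gamma_0}\int d\Gamma\sum_hz_h\,\theta(q_t-|\vec q_{t,h}|),\qquad x=\frac{q_t^2}{m_b^2}.\tag{1}$$
A collinear splitting shares $z_h$ at fixed $\vec q_{t,h}$, and soft particles have no weight, so $D$ is infrared safe. When only soft gluons are emitted, $\vec q_{t}$ is the transverse momentum of the strange quark.

All series are written as $f=\sum f_na^n$ with $a=\alpha_S/4\pi$. The impact parameter is $b$, and
$$\mu_b=\frac{2e^{-\gamma_E}}b,\qquad L=\log\frac{m_b^2}{\mu_b^2},\qquad \frac{da}{d\log\mu^2}=-\beta_0a^2-\beta_1a^3-\dots,$$
$$\beta_0=\tfrac{11}3C_A-\tfrac43T_Fn_f,\qquad \kappa=\left(\tfrac{67}9-2\zeta_2\right)C_A-\tfrac{20}9T_Fn_f .$$

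## 3. Factorization in the Impact Parameter Space

### 3.1 Separation of Soft and Collinear Emissions

Let $\eta=q_t/m_b\ll1$ and $\Delta=m_b-2E_\gamma$. In components $(\bar n\cdot p,n\cdot p,p_t)$, the singular regions are the collinear one, $m_b(1,\eta^2,\eta)$, and the soft one, $m_b(\eta,\eta,\eta)$. There is no singular region along the photon, which is emitted at the hard vertex. Events with an additional hard parton are suppressed by the solid angle $\eta^2$.

At leading power $\hat{\mathcal O}_7$ matches onto one current of soft-collinear effective theory [6],
$$C(m_b,\mu)\;\bar\chi_n\,\Gamma\,S_n^\dagger h_v .$$
Here $\chi_n$ is the collinear quark field, $h_v$ the heavy quark field, and $S_n$ an outgoing soft Wilson line. The two sectors decouple. As for the photon spectrum, there is a single collinear direction with no incoming collinear particle, so rescattering of the jet on the soft system is contained in $S_n$.

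Let $p_c$ be the total collinear momentum, and $k$ the soft final momentum minus $(m_B-m_b)v$. At leading power momentum conservation reads
$$\bar n\cdot p_c=m_b,\qquad n\cdot k=\Delta,\qquad \vec p_{c,t}=-\vec k_t .\tag{2}$$
Only collinear particles carry weight in (1).

The collinear matrix element is invariant under the Lorentz transformations which fix $\bar n$ and send $\vec p_t\to\vec p_t+(\bar n\cdot p)\,\vec w$. These leave $z_h$ unchanged and shift $\vec q_{t,h}$ and $\vec p_{c,t}$ by the same vector. Hence
$$\vec q_{t,h}=\vec q^{\,\prime}_{t,h}-\vec k_t,\tag{3}$$
where the primed momentum is measured in the frame $\vec p_{c,t}=0$.

Since $n\cdot p_c$ is unconstrained by (2), the distribution of $(z_h,\vec q^{\,\prime}_{t,h})$ is the usual transverse momentum dependent fragmentation function of a quark. We call $\tilde D_h(z,b)$ its Fourier transform in $\vec q^{\,\prime}_t$.

There are no spin correlations. The chiral current removes the chiral-odd fragmentation function. The sum over photon polarizations then leaves $n_\mu\gamma^\mu(1+\gamma_5)$ between the heavy fields, and the $\gamma_5$ term vanishes because no pseudoscalar can be built from $v$, $n$ and $b$.

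The convolution (3) becomes a product in $b$ space. With $\tau$ the Laplace variable conjugate to $\Delta$, the transform of the weighted spectrum is
$$H(m_b,\mu)\,J(b,\mu,\nu)\,S(\tau,b,\mu,\nu),\tag{4}$$
where $H=|C|^2$, $J=\sum_h\int dz\,z\,\tilde D_h$, and
$$S(\tau,b)=\frac1{2m_B}\sum_X\left|\langle X|S_n^\dagger h_v|B\rangle\right|^2e^{-\tau\,n\cdot k-i\vec k_t\cdot\vec b}.\tag{5}$$
The scale $\nu$ belongs to the exponential rapidity regulator $\exp(-2e^{-\gamma_E}k^0/\nu)$ [7]. The integral over all photon energies corresponds to $\tau=0$.

Equation (5) is the shape function for this problem. Fermi motion is contained in $S$ and the fragmentation of the jet in $J$. They have the same virtuality, as observed in [1], but are separated in rapidity. For $b\Lambda_{QCD}\ll1$ we evaluate $S$ in a free quark state.

### 3.2 Known Ingredients

$H$ is the hard function of the photon spectrum, known at two loops [8]. It satisfies
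$$\frac{d\log H}{d\log\mu^2}=\frac\Gamma2\log\frac{m_b^2}{\mu^2}+\gamma^q+\gamma^Q,\qquad H(m_b,m_b)=1-aC_F(12+\zeta_2)+\dots\tag{6}$$
The cusp anomalous dimension $\Gamma=4C_F(a+\kappa a^2+\dots)$ and the beta function are known at four loops [9]. The other anomalous dimensions are known at three loops [10]. They start with $\gamma^q_1=-3C_F$, $\gamma_1^Q=-2C_F$ and
$$\gamma^q_2=C_F^2\left(-\tfrac32+12\zeta_2-24\zeta_3\right)+C_FC_A\left(-\tfrac{961}{54}-11\zeta_2+26\zeta_3\right)+C_FT_Fn_f\left(\tfrac{130}{27}+4\zeta_2\right),$$
$$\gamma^Q_2=C_FC_A\left(-\tfrac{98}9+4\zeta_2-4\zeta_3\right)+\tfrac{40}9C_FT_Fn_f .\tag{7}$$

$J$ is the quark jet function of the back-to-back energy-energy correlation. Let $S_{n\bar n}$ be the transverse momentum soft function of two light-like lines. At $\mu=\mu_b$,
$$\log J=j(a)+d(a)\log\frac{\nu^2}{m_b^2},\qquad \log S_{n\bar n}=s(a)-2d(a)\log\frac{\nu^2}{\mu_b^2}.\tag{8}$$
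The series $s$, $d$ [7] and $j$ [11] are known at three loops. In particular $j_1=C_F(4-8\zeta_2)$, $s_1=-2\zeta_2C_F$, $d_1=0$ and
$$d_2=C_FC_A\left(\tfrac{404}{27}-14\zeta_3\right)-\tfrac{112}{27}C_FT_Fn_f .$$

Both (4) and $J\sqrt{S_{n\bar n}}$ are independent of $\nu$. Therefore so is
$$E=\log S(0,b)-\tfrac12\log S_{n\bar n}(b).\tag{9}$$
The only missing ingredient at N³LL is $E$ at $\mu=\mu_b$, through two loops.

## 4. Two-Loop Calculation of the Shape Function

### 4.1 Phase Space

For a total radiated momentum $k$ we set $X=n\cdot k$, $Y=v\cdot k$ and
$$\omega^2=2XY,\qquad r=\frac X{2Y},\qquad y=\frac{k^2}{\omega^2}.$$
Then $X=\omega\sqrt r$, $2Y=\omega/\sqrt r$ and $k_t^2=\omega^2(1-r-y)$.

Let $\Theta(k)$ be the exponential of any linear function of $k$, as in (5). By non abelian exponentiation [12], in $4-2\epsilon$ dimensions,
$$\log S[\Theta]=\frac{2aC_Fe^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)}\int_0^\infty\frac{d\omega^2}{\omega^2}\int_0^1\frac{dr}r\int_0^{1-r}\!dy\left(\frac{\mu^2}{k_t^2}\right)^{\epsilon}\varrho\;\Theta(k),\tag{10}$$
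$$\varrho=(1-r)\,\delta(y)+a\varrho_2+\dots$$
The first term is the squared eikonal current $2/(XY)-1/Y^2$. The correction $\varrho_2$ contains only the colour factors $C_A$ and $T_Fn_f$. Purely virtual diagrams are scaleless.

### 4.2 Real Diagrams

For $k=k_1+k_2$ let $u=n\cdot k_1/X$ and $w=v\cdot k_1/Y$, with $\bar u=1-u$ and $\bar w=1-w$. Inserting these variables in the double soft currents, mass terms included [13], gives
$$\varrho_{R}=N_0\left(\frac{\mu^2}{\omega^2y}\right)^\epsilon\Big\langle\tfrac12C_AG_g+T_Fn_fG_q\Big\rangle,\qquad N_0=\frac{e^{\gamma_E\epsilon}\Gamma(1-\epsilon)}{\Gamma(2-2\epsilon)},\tag{11}$$
$$G_q=\frac{2(1-r)}y-\frac{2(u-w)^2}{y^2},$$
$$\begin{aligned}G_g={}&\frac{2(1-\epsilon)(u-w)^2}{y^2}+\frac{(1-2r)(1-y)}y\left(\frac1{u\bar w}+\frac1{\bar uw}\right)-2(1-r)\left(\frac1{uw}+\frac1{\bar u\bar w}\right)\\&+\frac1y\left(\frac1{u\bar u}+\frac1{w\bar w}-8\right)+\frac{2r}y\left(\frac uw+\frac{\bar u}{\bar w}+2\right)-\frac{4r^2}{w\bar w}.\end{aligned}$$

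The brackets average over the direction $\hat e$ of $k_1$ in the rest frame of $k$. In that frame
$$u=\tfrac12(1-\hat n\cdot\hat e),\qquad w=\tfrac12(1-\beta\,\hat v\cdot\hat e),\qquad \beta^2=1-4ry,\qquad \beta\,\hat n\cdot\hat v=1-2y .$$
We define $\ell=\log\frac{1+\beta}{1-\beta}$, $\Omega=\ell/\beta$ and $P=2-1/\epsilon$. Two averages are needed exactly,
$$\langle(u-w)^2\rangle=\frac{y(1-r)}{3-2\epsilon},\qquad\Big\langle\frac1u\Big\rangle=P,$$
and four up to $O(\epsilon)$ corrections,
$$\Big\langle\frac1w\Big\rangle=\Omega,\qquad\Big\langle\frac uw\Big\rangle=\frac{y(1-2r)\Omega+1-2y}{\beta^2},$$
$$\Big\langle\frac y{uw}\Big\rangle=P+\log\frac yr,\qquad\Big\langle\frac{1-y}{u\bar w}\Big\rangle=P+\log\frac{(1-y)^2}{ry}.$$
The others follow from $\hat e\to-\hat e$.

The pole $P$ cancels, and for $y>0$
$$y\varrho_R=-(1-r)(\beta_0+4C_A\log y)+C_A\left[2(1-2r)\log(1-y)+\phi_0+r\phi_1\right].\tag{12}$$
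The functions $\phi_i$ depend only on the product $ry$:
$$\phi_0=\Omega+\log(ry)+\chi,\qquad\phi_1=-(1-\beta^2)\Omega-2\chi,\qquad\chi=\frac{(1-\beta^2)(\Omega-2)}{2\beta^2}.$$

To find the coefficient of $\delta(y)$ we need the limit $y\to0$ at fixed $\epsilon$. Near $\hat n$ the sphere can be replaced by a plane, with $u=\vec t^{\,2}$, $w=(\vec t-\vec t_0)^2+ry$ and $t_0^2=y(1-r)$. Let $g=\Gamma(2-2\epsilon)\Gamma(1+\epsilon)/\Gamma(1-\epsilon)$. Adding this region to that of finite angles gives
$$\Big\langle\frac1w\Big\rangle\to P+\frac g\epsilon(ry)^{-\epsilon},\qquad\Big\langle\frac1{u\bar w}\Big\rangle\to P+\Big\langle\frac1w\Big\rangle,\qquad\Big\langle\frac uw\Big\rangle\to1,$$
$$\Big\langle\frac y{uw}\Big\rangle\to gy^{-\epsilon}\int_0^1\frac{d\alpha}{[\alpha(1-\alpha(1-r))]^{1+\epsilon}}=gy^{-\epsilon}\left[\frac{r^{-\epsilon}-2}\epsilon+2\epsilon\,{\rm Li}_2(1-r)+O(\epsilon^2)\right].$$
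Therefore
$$\begin{aligned}\varrho_R\to(1-r)\left(\frac{\mu^2}{\omega^2}\right)^\epsilon\bigg\{&\frac{N_0(1-\epsilon)}{y^{1+\epsilon}}\left[\frac{C_A+4T_Fn_f}{3-2\epsilon}-\frac{4C_A}\epsilon\right]\\&+\frac{4C_Ae^{\gamma_E\epsilon}\Gamma(1+\epsilon)}{y^{1+2\epsilon}}\left[\frac1\epsilon-\epsilon\,{\rm Li}_2(1-r)\right]\bigg\}.\end{aligned}$$
Expanding in plus distributions on $[0,1]$, the coefficient of $\delta(y)$ in the braces is
$$\frac{2C_A}{\epsilon^2}+\frac{\beta_0}\epsilon+\kappa+C_A\left[2\,{\rm Li}_2(1-r)-5\zeta_2\right].\tag{13}$$

### 4.3 Virtual Diagrams

The one-loop soft current is known for massless lines and for outgoing massive lines [14]. We need to continue it to an incoming line, so we derive it in the Euclidean region. There all lines are treated as outgoing, and $X$, $Y$, $n\cdot v$ are negative. We set
$$\rho=-\frac{X}{2Y\,n\cdot v},\qquad\omega_E^2=-\frac{2XY}{n\cdot v}.$$

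Choose the gluon polarization with $v\cdot\varepsilon=0$. Diagrams attached only to $v$ then vanish, and those attached only to $n$ are scaleless. The non abelian part of the others is the tree amplitude times a constant times
$$\mathcal V=\int\frac{d^{4-2\epsilon}k_1}{i\pi^{2-\epsilon}}\frac1{v\cdot k_1\;n\cdot k_2}\left[\frac{2XY+2X\,(n\cdot v)\,k_1\cdot\varepsilon/n\cdot\varepsilon}{k_1^2k_2^2}+\frac{n\cdot v}{k_1^2}\right],$$
where $k_2=k-k_1$. Projecting $k_1$ on $v$, $n$ and $k$ gives
$$(1+\rho)\,\mathcal V=(1+2\rho)\left(I_4+\tfrac12I_3\right)+I_1+\tfrac12I_2 .$$
Here $I_4$ is $XY$ times the scalar integral with all four denominators, and $I_1$ is $Y$ times the one without $n\cdot k_2$. The integrals $I_2$ and $I_3$ are $n\cdot v$ times those without $k_2^2$ and without $k_1^2$, respectively.

Let $N_1=\Gamma(1-\epsilon)\Gamma(1+2\epsilon)$ and $N_2=\Gamma(1+\epsilon)\Gamma(1-2\epsilon)\Gamma(1+2\epsilon)$. In units of $(\omega_E^2)^{-\epsilon}$, Feynman parameters give
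$$I_1=-\tfrac12I_3=\frac{N_1\rho^\epsilon}{2\epsilon^2},\qquad I_2=\frac{N_2\rho^{-\epsilon}}{\epsilon^2},$$
$$\begin{aligned}I_4&=\Gamma(1+\epsilon)\int_0^1d\alpha\int_0^\infty dt\,\frac{[t(\alpha+\rho t)]^{-1-\epsilon}}{t+1-\alpha}\\&=\int\frac{dz}{2\pi i}\,\rho^z\,\frac{\Gamma(-z)\Gamma(1+\epsilon+z)\Gamma^2(z-\epsilon)\Gamma(1+\epsilon-z)\Gamma(-\epsilon-z)}{\Gamma(-2\epsilon)}.\end{aligned}$$
We move the contour to the left of the double pole at $z=\epsilon$. The remaining integral is $O(\epsilon)$, so
$$I_4=N_1\rho^\epsilon\left[\frac3{2\epsilon^2}-\frac{\log\rho}\epsilon-5\zeta_2\right]+O(\epsilon),$$
$$e^{\gamma_E\epsilon}\,\mathcal V=(\omega_E^2)^{-\epsilon}\left[\frac2{\epsilon^2}+\zeta_2-\frac\rho{1+\rho}\left(\log^2\rho+\pi^2\right)+O(\epsilon)\right].\tag{14}$$

In the decay, $\omega_E^2=\omega^2e^{-i\pi}$ and $\rho=re^{-i\pi}$. The overall constant is fixed by the massless current at $\rho=0$, and we obtain
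$$\varrho_V=-C_A(1-r)\,\delta(y)\left(\frac{\mu^2}{\omega^2}\right)^\epsilon\left[\frac2{\epsilon^2}-5\zeta_2+\frac{r\log^2r}{1-r}\right].\tag{15}$$

The double poles of (13) and (15) cancel, and coupling renormalization removes $\beta_0/\epsilon$. The sum is
$$\begin{aligned}\varrho_2={}&(1-r)\,\delta(y)\left[\beta_0\log\frac{\mu^2}{\omega^2}+\kappa\right]+C_A\,\delta(y)\left[2(1-r){\rm Li}_2(1-r)-r\log^2r\right]\\&-(1-r)\left[\frac{\beta_0+4C_A\log y}y\right]_++\frac{C_A}y\left[2(1-2r)\log(1-y)+\phi_0+r\phi_1\right].\end{aligned}\tag{16}$$
The limit $r\to0$ of $\varrho$, which we call $\varrho^0$, is the density for two light-like lines. At $\mu=\omega$ we have $\int_0^1dy\,\varrho_2^0=\kappa$, which reproduces the two-loop cusp anomalous dimension.

### 4.4 Comparison with the Threshold Distribution

A direct integration of (10) would need higher orders in $\epsilon$. We avoid them by computing the difference from a known observable, a device used for example in [15]. Our reference is the threshold distribution, $\Theta=e^{-\tau X}$. From now on $\mu=\mu_b=e^{-\gamma_E}/\tau$.

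We use two published results. The Laplace transform of the partonic shape function of the decay [16] is
$$\log S_{\rm sh}=-5\zeta_2C_Fa+C_Fa^2\left[C_A\left(-\tfrac{326}{81}-\tfrac{233}6\zeta_2-\tfrac{283}9\zeta_3+\tfrac{107}2\zeta_4\right)+T_Fn_f\left(-\tfrac8{81}+\tfrac{14}3\zeta_2+\tfrac{44}9\zeta_3\right)\right].\tag{17}$$
The Drell–Yan soft function, with $\Theta=e^{-2\tau k^0}$, is [17]
$$\log S_{\rm DY}=2\zeta_2C_Fa+C_Fa^2\left[C_A\left(\tfrac{2428}{81}+\tfrac{67}9\zeta_2-\tfrac{22}9\zeta_3-30\zeta_4\right)+T_Fn_f\left(-\tfrac{656}{81}-\tfrac{20}9\zeta_2+\tfrac89\zeta_3\right)\right].\tag{18}$$

For two light-like lines (10) holds with density $\varrho^0$ and with
$$\omega^2=n\cdot k\;\bar n\cdot k,\qquad r=\frac{n\cdot k}{\bar n\cdot k},\qquad k_t^2=\omega^2(1-y),\qquad 0<y<1 .$$
The range $r<1$ is one hemisphere. We subtract this hemisphere from (10), which removes the singularity at $r=0$.

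For the transverse momentum the subtraction is $\frac12\log S_{n\bar n}$, and what remains is $E$. For $\Theta=e^{-\tau X}$ we call the subtraction $\log S_{\rm h}$, and what remains is $E_{\rm sh}=\log S_{\rm sh}-\log S_{\rm h}$.

To find $S_{\rm h}$, note that $\varrho^0$ is independent of $r$. Integrated with the measure $\frac{d\omega^2}{\omega^2}\frac{dr}{2r}$, a term $(\omega^2/\mu^2)^p$ of the density contributes to $\log S_{\rm h}+\frac12\log S_{\rm DY}$ the factor
$$\frac{e^{2\gamma_Ep}}{2p^2}\left[\Gamma^2(1+p)-\Gamma(1+2p)\right]=-\frac{\zeta_2}2+\zeta_3\,p+O(p^2).$$
Hence
$$\log S_{\rm h}=-\tfrac12\log S_{\rm DY}-2\zeta_2C_F(a+\kappa a^2)-4\zeta_3\beta_0C_Fa^2,\tag{19}$$
$$E_{\rm sh}=-2\zeta_2C_Fa+C_Fa^2\left[C_A\left(\tfrac{296}{27}-\tfrac{182}9\zeta_2-18\zeta_3+\tfrac{57}2\zeta_4\right)-T_Fn_f\left(\tfrac{112}{27}+\tfrac89\zeta_2\right)\right].\tag{20}$$

The difference of the two measurement functions vanishes both for $\omega\to0$ and for $\omega\to\infty$. Thus $E-E_{\rm sh}$ is finite, its counterterms cancel, and it can be computed from (16) at $\epsilon=0$.

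For $f$ linear in $\log\omega^2$, the Mellin transforms of $J_0$ and of the exponential give exactly
$$\int\frac{d\omega^2}{\omega^2}f\left[J_0(bk_t)-e^{-\tau X}\right]=\int_{\mu^2/r}^{\mu^2/(1-r-y)}\frac{d\omega^2}{\omega^2}f-2\zeta_2\frac{df}{d\log\omega^2}.\tag{21}$$
We introduce the moments
$$M[W]=\int_0^1\frac{dr}r\left[\int_0^{1-r}dy\,\varrho_2W-\int_0^1dy\,\varrho_2^0W^0\right]_{\mu=\omega},$$
where $W^0$ is $W$ with $1-r-y$ replaced by $1-y$. Equation (21) selects the weight $W_t=\log[r/(1-r-y)]$.

The one-loop density contributes $\int_0^1\frac{dr}r[(1-r)\log\frac r{1-r}-\log r]=\zeta_2$. The running coupling term in (16) contributes
$$-\beta_0\int_0^1\frac{dr}r\left[\tfrac12(1-r)\log^2(1-r)+\tfrac12r\log^2r+2\zeta_2r\right]=-\beta_0(\zeta_3+2\zeta_2).$$
Therefore
$$E-E_{\rm sh}=2C_F\left\{\zeta_2a+a^2\left(M[W_t]-\beta_0(\zeta_3+2\zeta_2)\right)\right\}.\tag{22}$$

### 4.5 Final Result and Checks

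The Appendix gives
$$M[W_t]=\kappa\zeta_2+\beta_0\zeta_3+C_A\left(\tfrac{25}4\zeta_4+\tfrac32\zeta_3+6\zeta_2\log2-3\zeta_2\right).\tag{23}$$
Adding (20) and (22), we find $E_1=0$ and
$$\boxed{E_2=C_FC_A\left(\frac{296}{27}-26\zeta_2+12\zeta_2\log2-15\zeta_3+31\zeta_4\right)-\frac{112}{27}C_FT_Fn_f}\tag{24}$$

*Anomalous dimension.* Differentiating the subtracted integral with respect to $\log\mu_b^2$ gives
$$-2C_Fa+2C_Fa^2\left(M[1]-\beta_0(\zeta_2-1)\right)=-2C_Fa+2C_Fa^2\left[-\kappa+C_A(2-2\zeta_3)\right].$$
This equals $\gamma^Q$ of (7), as the $\mu$ independence of (4) requires.

*Quark pairs.* At fixed $k^2$ and $k_t$, their density in rapidity is the light-like one times $(1-r)^2$. The rapidity integral of this factor is that of a hemisphere minus $1/2$. By (8), $E_2$ and $d_2$ must then have the same $n_f$ term, and they do.

*Outgoing heavy line.* In this case (14) is continued to $\rho=re^{+i\pi}$, with the same $\omega_E^2$. The real part of its bracket is unchanged. The imaginary part changes sign, and it multiplies the phase $e^{i\pi\epsilon}$. Thus $\varrho_2$ changes by $4\pi^2\epsilon\,C_A\,r\log r\,\delta(y)$. The $\omega$ integral supplies the pole $-1/(2\epsilon)$, so
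$$\log S^{\rm out}-\log S^{\rm in}=4\pi^2C_FC_Aa^2.\tag{25}$$

We test this with the energy measurement $\Theta=e^{-2\tau Y}$. The method of Section 4.4 gives
$$\begin{aligned}\log S-\tfrac12\log S_{\rm DY}&=E_{\rm sh}+C_Fa(4+2\zeta_2)+C_Fa^2\left(4M[\log r]+2\zeta_2\kappa+4\zeta_3\beta_0\right)\\&=4C_Fa+C_Fa^2\left[C_A\left(\tfrac{1568}{27}-20\zeta_2-10\zeta_3+\tfrac{13}2\zeta_4\right)-\tfrac{640}{27}T_Fn_f\right].\end{aligned}$$
We add (25), replace $C_F$ by $C_A$ and exponentiate. The coefficient of $(C_A\alpha_S/\pi)^2$ is
$$\frac{223}{54}+\frac{\pi^2}{24}-\frac58\zeta_3+\frac{13\pi^4}{2880},$$
which is the constant found by Czakon and Fiedler for colour octet production at threshold [18].

Equation (25) is absent from the identification of the partonic shape and fragmentation functions in [19]; a mismatch of this size was noticed in [20]. It also implies that the outgoing functions of [5] should contain $E_2+4\pi^2C_FC_A$, a comparison we have not carried out. The derivation of (24) does not use (25).

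## 5. Resummation of the Transverse Momentum Distribution

### 5.1 The Coefficients $A_n$ and $B_n$

We evaluate (4) at $\mu=\mu_b$ and $\tau=0$. By (8) and (9),
$$\log(JS)=c(a(\mu_b))-d(a(\mu_b))\,L,\qquad c=j+\tfrac12s+E .$$
We evolve $H$ down from $m_b$ with (6). We then write the two terms above as integrals of their derivatives with respect to $\log\mu^2$, denoted by a dot. The result has the standard form [21]:
$$\boxed{\begin{aligned}D(x)&=K\int_0^\infty db\;q_tJ_1(bq_t)\,\Sigma(b)+R(x),\\ \Sigma(b)&=\exp\left\{-\int_{\mu_b^2}^{m_b^2}\frac{d\mu^2}{\mu^2}\left[A(a(\mu))\log\frac{m_b^2}{\mu^2}+B(a(\mu))\right]\right\}\end{aligned}}\tag{26}$$
Here $J_1$ is a Bessel function, the remainder $R$ vanishes for $x\to0$, and
$$A=\tfrac12\Gamma-\dot d,\qquad B=\gamma^q+\gamma^Q+d+\dot c,\qquad K=H(m_b,m_b)\,e^{c(a(m_b))}.\tag{27}$$

With $c_1=C_F(4-9\zeta_2)$ and $c_2=j_2+s_2/2+E_2$, the coefficients are
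$$\begin{aligned}A_1&=2C_F,\qquad A_2=2C_F\kappa,\\ A_3&=\tfrac12\Gamma_3+2\beta_0d_2,\qquad A_4=\tfrac12\Gamma_4+3\beta_0d_3+2\beta_1d_2,\\ B_1&=-5C_F,\\ B_2&=C_F^2\left(-\tfrac32+12\zeta_2-24\zeta_3\right)+C_FC_A\left(-\tfrac{511}{18}+26\zeta_2+8\zeta_3\right)+C_FT_Fn_f\left(\tfrac{94}9-8\zeta_2\right),\\ B_3&=\gamma_3^q+\gamma_3^Q+d_3-\beta_1c_1-2\beta_0c_2,\\ K_1&=-C_F(8+10\zeta_2),\qquad K_2=H_2+H_1c_1+\tfrac12c_1^2+c_2 .\end{aligned}\tag{28}$$

Every quantity on the right is either (24) or a published coefficient of Section 3.2. With the four-loop running coupling, they determine all four functions in
$$\log\Sigma=Lg_1(aL)+g_2(aL)+a\,g_3(aL)+a^2g_4(aL)+\dots$$
This is N³LL accuracy. They also fix all the terms of $D(x)$ at $O(\alpha_S^2)$ that survive for $x\to0$. As in [1], the region $b\sim1/\Lambda_{QCD}$ requires non perturbative input.

### 5.2 Identified Hadrons and the Photon Energy Cut

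For a hadron $h$ at fixed $z$, with $p_t=zq_t$, one multiplies $\Sigma$ by $\tilde D_h(z,b)/J(b)$. This ratio is independent of $\mu$ and $\nu$. It is a convolution of ordinary fragmentation functions at $\mu_b$ with coefficients known at two loops [11], so the accuracy remains N³LL.

For a cut $m_b-2E_\gamma<\Delta$, one multiplies $\Sigma$ by $\int\frac{d\tau}{2\pi i\,\tau}\,e^{\tau\Delta+F}$. By (10),
$$F=\log\frac{S(\tau,b)}{S(0,b)}=2aC_F\int\frac{d\omega^2}{\omega^2}\frac{dr}r\,dy\;\varrho\;J_0\!\left(b\omega\sqrt{1-r-y}\right)\left(e^{-\tau\omega\sqrt r}-1\right).\tag{29}$$
The last factor removes the singularities at $\omega=0$ and $r=0$, so (16) gives $F$ through two loops. At $\mu=\mu_b$ it has no large logarithms for $\tau\lesssim b$. The accuracy is thus N³LL for $\Delta\gtrsim q_t$.

### 5.3 Comparison with the NLL Distribution

The coefficients $A_1$, $A_2$ and $B_1$ are those of [1], in our normalization. That work, however, measures the unweighted $p_t$ of the strange quark, integrated over $z$.

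Since $p_t=zq_t$, the transform of that distribution at NLL is $\int dz\,f_s(z,\mu_b)\,\Sigma(zb)$. With a small mass $m_s$, the fragmentation function is
$$f_s=\delta(1-z)+2aC_F\left[\frac{1+z^2}{1-z}\right]_+\log\frac{\mu_b^2}{m_s^2}+\dots,$$
while $\Sigma(zb)/\Sigma(b)=1-4aC_FL\log z+\dots$

At first order the mass logarithm integrates to zero. At second order, $\int_0^1dz\,\frac{1+z^2}{1-z}\log z=\frac54-2\zeta_2$ leaves
$$a^2C_F^2\,(16\zeta_2-10)\,L\,\log\frac{\mu_b^2}{m_s^2}.$$
This term is of NLL order and diverges for $m_s\to0$. The exponent of [1] should therefore be attributed to the distribution (1).

## 6. Complete $O(\alpha_S)$ Calculation

In $b\to s\gamma g$ let $z$ be the fraction carried by the strange quark, $\bar z=1-z$ and $\xi=\Delta/m_b$. Then $k_t^2=\xi z\bar z\,m_b^2$.

In the gauge $\bar n\cdot A=0$, emission from the final quark has denominator $k_t^2$, and emission from the initial quark has denominator $T=k_t^2+\bar z^2m_b^2$. Because $\hat{\mathcal O}_7$ flips the helicity, the two gluon polarizations have weights $(1,z)$ in one amplitude and $(z,1)$ in the other. Including the helicity flip of the massive quark,
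$$\frac{d\Gamma}{\Gamma_0}=2aC_F(1-\xi)^3\,\frac{dz}{\bar z}\,dk_t^2\left[(1+z^2)\left(\frac1{k_t^2}+\frac{k_t^2}{T^2}\right)-\frac{4z}T+\frac{\bar z^4m_b^2}{T^2}\right].$$
This equals $2aC_Ff\,dz\,d\xi$, with
$$f=(1-\xi)^3\left[\frac{\bar z(1+z^2)}{\xi t^2}+\frac{z\bar z^2}{t^2}+\frac{2z\bar z}t\right],\qquad t=\bar z+\xi z .$$
Integration over $z$ reproduces the known photon spectrum [22],
$$2\int_0^1dz\,f=-\frac7\xi+6+3\xi-2\xi^2-\left(\frac4\xi+4-2\xi\right)\log\xi .$$

The total width $1+aC_F(\frac{16}3-8\zeta_2)$ [22] fixes the virtual term. The exact first-order distribution is therefore
$$D(x)=1+aC_F\left\{\frac{16}3-8\zeta_2-2\int_0^1\!dz\int_0^1\!d\xi\,f\left[z\,\theta\!\left(\frac{\xi\bar z}z-x\right)+\bar z\,\theta\!\left(\frac{\xi z}{\bar z}-x\right)\right]\right\}.\tag{30}$$

To extract its limit $x\to0$, let $l=\log(1/x)$. If both step functions were $\theta(\xi-x)$, we would obtain the cumulative photon spectrum,
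$$1+aC_F(-2l^2+7l-5-8\zeta_2).$$
Only the first term of $f$ contributes to the difference. The gluon changes the double integral by
$$\int_0^1dz\,(1+z^2)\log\frac z{\bar z}=\frac12 .$$
For the quark we write $z(1+z^2)/\bar z=2/\bar z-(2+z+z^2)$, and the change is
$$1+2\zeta_2-2\int_0^1d\bar z\,\bar z\int_x^{x/\bar z}\frac{d\xi}{\xi(\bar z+\xi)^2}\;\to\;1+\zeta_2+l-\frac{l^2}2 .$$
Altogether,
$$D(x)=1+aC_F\left(-l^2+5l-8-10\zeta_2\right)+R(x).\tag{31}$$

This calculation in full QCD confirms $A_1$, $B_1$ and the constant $K_1$ predicted by (4). Equations (30) and (31) also determine the remainder function at $O(\alpha_S)$.

## 7. Conclusions

We have extended the resummation of transverse momentum in $b\to s\gamma$ from NLL to N³LL, for an infrared safe distribution and for identified hadrons, with or without a cut on the photon energy. Initial state effects factorize in the shape function (5). Its two-loop constant is (24), and its two-loop dependence on the photon energy is (29).

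The factorization formula holds at leading power and relies on the usual analysis of regions in the effective theory. We have checked it against the full $O(\alpha_S)$ distribution and against the two-loop anomalous dimensions.

We have not computed the $O(\alpha_S^2)$ remainder, the charm mass effects or the contributions of the other weak operators. These, together with a model of $J$ and $S$ at large $b$, are needed for a comparison with data.

## Appendix. Moments of the Two-Loop Density

The table lists the contribution of each term of (16). Row 1 is to be multiplied by $\kappa$, row 2 by $\beta_0$, and the others by $C_A$. We write $\bar r=1-r$.

| | Term | $M[1]$ | $M[\log r]$ | $M[W_t]$ |
|---|---|---|---|---|
| 1 | $\bar r\,\delta(y)$ | $-1$ | $1$ | $\zeta_2$ |
| 2 | $-\bar r\,[1/y]_+$ | $\zeta_2-1$ | $2-\zeta_2-\zeta_3$ | $\zeta_3$ |
| 3 | $\delta(y)[2\bar r\,{\rm Li}_2(\bar r)-r\log^2r]$ | $-2\zeta_2-4\zeta_3$ | $2\zeta_2+4\zeta_3+6\zeta_4$ | $6\zeta_3+\frac{15}2\zeta_4$ |
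| 4 | $-4\bar r\,[\log y/y]_+$ | $4-4\zeta_3$ | $-12+4\zeta_2+4\zeta_3+\zeta_4$ | $-\zeta_4$ |
| 5 | $2(1-2r)\log(1-y)/y$ | $-4+4\zeta_2+4\zeta_3$ | $12-4\zeta_2-8\zeta_3-6\zeta_4$ | $\zeta_4$ |
| 6 | $(\phi_0+r\phi_1)/y$ | $2-2\zeta_2+2\zeta_3$ | $-3+2\zeta_3-4\zeta_4$ | $-3\zeta_2+6\zeta_2\log2-\frac92\zeta_3-\frac54\zeta_4$ |

We show how the last column reduces to standard one-dimensional integrals.

**Rows 2 and 4.** The $y$ integrals are
$$\int_0^{\bar r}dy\left[\frac1y\right]_+W_t=\log\bar r\,\log\frac r{\bar r}+\zeta_2,$$
$$\int_0^{\bar r}dy\left[\frac{\log y}y\right]_+W_t=\frac12\log^2\bar r\,\log\frac r{\bar r}+\zeta_2\log\bar r-\zeta_3 .$$
The corresponding subtractions are $\zeta_2$ and $-\zeta_3$.

**Row 3.** This is the sum of
$$2\int_0^1\frac{dr}r\left[{\rm Li}_2(\bar r)\log\frac r{\bar r}-\zeta_2\log r\right]=\tfrac{15}2\zeta_4,$$
$$-2\int_0^1dr\,{\rm Li}_2(\bar r)\log\frac r{\bar r}=4\zeta_3-2\zeta_2,\qquad-\int_0^1dr\,\log^2r\,\log\frac r{\bar r}=2\zeta_2+2\zeta_3 .$$

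**Row 5.** Integrating over $r$ first leaves
$$2\int_0^1\frac{dy}y\log(1-y)\left[\zeta_2-\tfrac12\log^2(1-y)\right]=\zeta_4 .$$

**Row 6.** This term vanishes at $r=0$ and needs no subtraction. At fixed $\beta=\tanh(\ell/2)$, $r$ runs between $r_\pm=(1\pm\beta)/2$, and
$$\frac{dr\,dy}{ry}=\frac{dr}r\,\beta\,d\ell,\qquad1-r-y=\frac{(r-r_-)(r_+-r)}r .$$
Let $\lambda=\log(1+e^{-\ell})$, and let a prime denote $d/d\ell$. Then $\beta\phi_i=\Phi_i'$, where
$$\Phi_0=-2\lambda(\ell+\lambda)+2\lambda-\frac{2\ell}{e^\ell-1},\qquad\Phi_1=\frac{2\ell(1-\beta^2)}\beta .$$

With $\sigma=\ell+2\log(1-e^{-\ell})=\log[4\beta^2/(1-\beta^2)]$, the $r$ integrals are
$$\int\frac{dr}r\,W_t=2\zeta_2-2\,{\rm Li}_2(e^{-\ell})-\frac{\ell^2}2,\qquad\int dr\,W_t=\ell-\beta\sigma .$$
Their derivatives are $-\sigma$ and $-\beta'\sigma$. Integration by parts produces no boundary terms and gives $\int_0^\infty\sigma\Phi_0\,d\ell+\int_0^1\sigma\Phi_1\,d\beta$. This is the sum of
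$$-2\int_0^\infty d\ell\,\lambda(\ell+\lambda)\,\sigma=-\tfrac54\zeta_4,\qquad\int_0^\infty d\ell\left(2\lambda-\frac{2\ell}{e^\ell-1}\right)\sigma=-\zeta_3,$$
$$2\int_0^1\frac{d\beta}\beta\,\ell\sigma=6\zeta_2\log2-\tfrac72\zeta_3,\qquad-2\int_0^1d\beta\,\beta\,\ell\sigma=-3\zeta_2 .$$

The other two columns follow in the same way. In row 6 the two derivatives become $1$ and $\beta'$ for $W=1$. For $W=\log r$ they become $\frac12[\log(ry)-\ell\beta]$ and $\frac12\beta'\log(ry)$.
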